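\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}

\begin{document}

\title[The Green--Konyagin theorem]{On the intermediate value theorem of Green and Konyagin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Konyagin proved that a real function $f$ on $\Zp$, $p$ prime, with mean zero and $\Vert \widehat{f} \Vert_1 \leq 1$ takes a value of size $O((\log\log p/\log p)^{1/3})$. We give a short, self-contained proof of the stronger estimate
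\[ \min_{x \in \Zp} |f(x)| \ll (\log \log p/\log p)^{1/2}. \]
The proof uses no Bohr sets and no decomposition of $f$. It consists of examining a point at which a certain sum of Gaussians is largest.

The corresponding bounds for the Littlewood problem modulo $p$, and for a question of Gowers, follow at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Littlewood asked how small the integral
\[ \int_0^1 \Big| \sum_{m \in A} e(m\theta) \Big| \, d\theta, \qquad e(\theta) := e^{2\pi i \theta}, \]
can be when $A$ consists of $n$ integers. Konyagin \cite{Kon} and, independently, McGehee, Pigno and Smith \cite{MPS} showed that it is always $\gg \log n$. Arithmetic progressions attain this order of magnitude.

This paper concerns the analogous problem modulo a prime $p$, which we take throughout to be at least $5$. We keep the normalisations of Green and Konyagin \cite{GK}. Thus $\E$ is the average over $\Zp$, and for $f : \Zp \rightarrow \R$ we put
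\[ \widehat{f}(r) := \E_x f(x) e(rx/p), \qquad \Vert \widehat{f} \Vert_1 := \sum_{r \in \Zp} |\widehat{f}(r)|. \]
The indicator function of a set $A$ is written $1_A$.

\begin{question}[Green and Konyagin]
Write $S(p)$ for the least value of $\Vert \widehat{1_A} \Vert_1$ among sets $A \subseteq \Zp$ with $\lfloor p/2 \rfloor$ elements. How quickly does $S(p)$ grow?
\end{question}

An interval shows that $S(p) \ll \log p$. Green and Konyagin obtained the lower bound $S(p) \gg (\log p/\log\log p)^{1/3}$, and Sanders \cite{San1} raised this to $(\log p)^{1/2}(\log\log p)^{-3/2}$. We know of no better bound in the literature. Although our aim is simplicity, the argument gains a further factor of $\log\log p$.

\begin{theorem}\label{thm1}
$S(p) \gg (\log p/\log\log p)^{1/2}$.
\end{theorem}

As in \cite{GK}, this comes from an approximate intermediate value theorem, which is our main result.

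\begin{theorem}\label{thm2}
Every $f : \Zp \rightarrow \R$ with $\E f = 0$ and $\Vert \widehat{f} \Vert_1 \leq 1$ satisfies
\[ \min_{x \in \Zp} |f(x)| \leq 4 \Big( \frac{1 + \log \lceil \log p \rceil}{\log (p/3)} \Big)^{1/2} \ll \Big( \frac{\log\log p}{\log p} \Big)^{1/2}. \]
\end{theorem}

This contains the main theorem of \cite{GK} (Theorem 1.3 there), which has the same hypotheses and the bound $O((\log\log p/\log p)^{1/3})$. The closing section of the arXiv version of \cite{GK} credits Sanders with the bound $(\log p)^{-1/2 + o(1)}$. It is suggested in \cite{GK} that the truth may be of order $1/\log p$, and we do not settle this.

Gowers asked whether a set of $\lfloor p/2 \rfloor$ residues must meet one of its own translates in $p/4 + o(p)$ points. Green and Konyagin showed that it must, and Theorem \ref{thm2} gives their answer in the following form.

\begin{theorem}\label{thm3}
If $A, B \subseteq \Zp$ have densities $\alpha$ and $\beta$, then
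\[ \min_{x \in \Zp} \big| |A \cap (B + x)| - \alpha\beta p \big| \ll p (\log\log p/\log p)^{1/2}. \]
\end{theorem}

The earlier proofs known to us all construct a Bohr set such that $f$ is nearly constant, in an average sense, on each of its translates. In \cite{GK} this requires Bourgain's regular Bohr sets and a splitting of $f$ into three parts, found by a double iteration. In \cite{San1} it requires an analogue of Chang's theorem, localised to Bohr sets. A later argument of Sanders \cite[Proposition 7.1]{San2} iterates the random sampling method of Croot, {\L}aba and Sisask \cite{CLS}. That route is short in groups of exponent two \cite[\S 4]{OSW}, where subgroups are plentiful, but in $\Zp$ it again needs the theory of Bohr sets.

Our proof of Theorem \ref{thm2} needs only Fourier inversion, the second derivative test and the completion of a square. No result from the literature is assumed, and borrowed ideas are credited where they occur. In \S \ref{sec2} we turn the problem into one about vectors, in \S \ref{sec3} we prove two facts about sums of Gaussians, and in \S \ref{sec4} we deduce the theorems.

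\section{The continuity argument, and a change of setting}\label{sec2}

In this section we set up the proof and explain its plan. We start with the one step that we retain from \cite[\S 2]{GK}. It is also the only place where it matters that $p$ is prime.

\begin{lemma}\label{ivt}
Let $h : \Zp \rightarrow \R$ have mean zero, and let $\epsilon > 0$. Suppose that, for some $t \neq 0$, we have $|h(x+t) - h(x)| \leq 2\epsilon$ for all $x$. Then $\min_x |h(x)| \leq \epsilon$.
\end{lemma}

\begin{proof}
If $|h| > \epsilon$ everywhere, then $h(x)$ and $h(x+t)$ always have the same sign. Since $t$ generates $\Zp$, the function $h$ is then everywhere positive or everywhere negative, contrary to $\E h = 0$.
\end{proof}

Now let $f$ be as in Theorem \ref{thm2}. Let $V$ be the space of complex vectors $z = (z_r)$ indexed by the \emph{non-zero} $r \in \Zp$. We regard $V$ as a real Euclidean space, with inner product $\langle z, z' \rangle := \operatorname{Re} \sum_r z_r \overline{z'_r}$. The formula
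\[ (T^x z)_r := e(-rx/p) z_r \]
defines an action of $\Zp$ on $V$ by linear isometries. Since the index $r = 0$ is absent, $\E_x T^x z = 0$ for every $z$.

Choose $v \in V$ with $v_r^2 = \widehat{f}(r)$ for each $r \neq 0$, and put $w_r := \overline{v_r}$. As $f$ is real and $\widehat{f}(0) = 0$, Fourier inversion gives
\begin{equation}\label{rep}
f(x) = \langle T^x v, w \rangle, \qquad \text{where } \Vert v \Vert^2 = \Vert w \Vert^2 = \Vert \widehat{f} \Vert_1 \leq 1.
\end{equation}
This is the classical description of a function in the Fourier algebra as a matrix coefficient \cite{Eym}.

We are free to replace $v$ by another vector. For any $a \in V$, the function
\[ h_a(x) := \langle T^x a, w \rangle \]
satisfies
\begin{equation}\label{ha}
\E h_a = 0 \qquad \text{and} \qquad |h_a(x+t) - h_a(x)| \leq \Vert T^t a - a \Vert \quad \text{for all } x, t,
\end{equation}
the latter by the Cauchy--Schwarz inequality. In view of Lemma \ref{ivt}, we should like to find $a$ such that
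\begin{enumerate}
\item[(i)] every value of $h_a$ is within $\epsilon$ of some value of $f$;
\item[(ii)] $\Vert T^t a - a \Vert \leq 2\epsilon$ for some $t \neq 0$.
\end{enumerate}
The choice $a = v$ has the first property but need not have the second. For instance, if $f = 1_{\{0\}} - 1/p$ then $\Vert T^t v - v \Vert = \sqrt{2}$ for all $t \neq 0$. Instead we shall place a Gaussian of width $\epsilon$ at each point of the orbit of $v$, and take $a$ to maximise their sum.

\section{Properties of sums of Gaussians}\label{sec3}

The group plays no part in this section. Let $V$ be any finite-dimensional real Euclidean space, let $X$ be a non-empty finite subset of its closed unit ball, and let $\epsilon > 0$. For $z \in V$ put
\begin{equation}\label{Gdef}
\phi(z) := \exp(-\Vert z \Vert^2/\epsilon^2), \qquad G(z) := \sum_{u \in X} \phi(z - u).
\end{equation}
The function $G$ is positive and smooth, and tends to zero at infinity. It therefore attains a maximum value $M > 0$.

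\begin{definition}[Peak]
A \emph{peak} is a point $a \in V$ with $G(a) = M$.
\end{definition}

Our first fact will give property (i). It holds because a Gaussian on the line is convex away from its centre.

\begin{lemma}\label{near}
If $a$ is a peak and $\Vert w \Vert \leq 1$, then $|\langle a - u, w \rangle| \leq \epsilon$ for some $u \in X$.
\end{lemma}

\begin{proof}
By the second derivative test,
\[ 0 \geq \frac{d^2}{ds^2} G(a + sw) \Big|_{s = 0} = \frac{2}{\epsilon^4} \sum_{u \in X} \big( 2 \langle a - u, w \rangle^2 - \epsilon^2 \Vert w \Vert^2 \big) \phi(a - u). \]
Some term of the sum is therefore non-positive, and for this $u$ we have $\langle a - u, w \rangle^2 \leq \epsilon^2/2$.
\end{proof}

Our second fact will give property (ii). It limits the number of well-separated peaks, with no dependence on $|X|$ or on the dimension of $V$.

\begin{proposition}\label{few}
Let $N \geq 2$, and let $a_1, \dots, a_N$ be peaks with $\Vert a_i - a_j \Vert \geq 2\epsilon$ whenever $i \neq j$. Then
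\[ N \leq 2 (eK)^{4/\epsilon^2}, \qquad \text{where } K := \lceil \log N \rceil. \]
\end{proposition}

\begin{proof}
We count the $a_i$ with narrower and narrower Gaussian weights. For integers $k \geq 0$ set
\[ \Theta_k := \max_{\Vert z \Vert \leq 1} \sum_{i=1}^N \phi(z - a_i)^k. \]
Clearly $\Theta_0 = N$. For any $z$, at most one $i$ has $\Vert z - a_i \Vert < \epsilon$, and every other $i$ has $\phi(z - a_i) \leq 1/e$. Hence $\Theta_K \leq 1 + Ne^{-K} \leq 2$. Since $\sum_{k=1}^K 1/k \leq \log (eK)$, it is enough to prove that
\begin{equation}\label{step}
\Theta_{k-1} \leq e^{4/(k\epsilon^2)} \Theta_k \qquad \text{for all } k \geq 1.
\end{equation}

Fix $k \geq 1$ and a point $z$ of the unit ball. For $u \in X$, the point $z_u := ((k-1)z + u)/k$ also lies in the unit ball. Completing the square in $a$ gives the identity
\begin{equation}\label{square}
(k-1) \Vert z - a \Vert^2 + \Vert a - u \Vert^2 = k \Vert z_u - a \Vert^2 + \Big( 1 - \frac{1}{k} \Big) \Vert z - u \Vert^2
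\end{equation}
for all $a \in V$. Because $\Vert z - u \Vert^2 \leq 4$, it follows that
\[ \phi(z - a)^{k-1} \phi(a - u) \leq e^{4/(k\epsilon^2)} \phi(z_u - a)^k \phi(z - u). \]
Put $a = a_i$, and sum over $i$ and over $u \in X$. On the left we sum first over $u$, using $G(a_i) = M$. On the right we sum first over $i$, using the definition of $\Theta_k$. The result is
\[ M \sum_{i=1}^N \phi(z - a_i)^{k-1} \leq e^{4/(k\epsilon^2)} \Theta_k \, G(z) \leq e^{4/(k\epsilon^2)} \Theta_k \, M. \]
Dividing by $M$ and maximising over $z$, we obtain \eqref{step}.
\end{proof}

\textit{Remark.} Both computations have relatives in other subjects. The second derivative test is a familiar way to locate the modes of a Gaussian mixture; see, for example, \cite[\S 4.1]{ZY}. Identity \eqref{square} is essentially the rule for updating a sample mean and variance \cite{Wel}. The proof of Proposition \ref{few} is modelled on the logarithmic regret bound for predicting a sequence by its running mean \cite[Chapter 3]{CL}. It also draws on the principle from universal coding that a family of distributions with small regret has few distinguishable members (compare \cite{Ris}). We have not seen the proposition itself elsewhere, nor any use of these ideas in the present problem.

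\section{Proofs of the main theorems}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put
\[ K := \lceil \log p \rceil, \qquad \epsilon := 2 \Big( \frac{\log (eK)}{\log (p/3)} \Big)^{1/2}, \]
so that $2(eK)^{4/\epsilon^2} = 2p/3 < p$. We must show that $\min_x |f(x)| \leq 2\epsilon$.

Take $V$, $T$, $v$ and $w$ as in \S \ref{sec2}. Define $G$ by \eqref{Gdef} with $X := \{ T^y v : y \in \Zp \}$, and let $a$ be a peak. Each $T^x$ is an isometry permuting $X$, so each $T^x a$ is a peak as well.

By Proposition \ref{few} with $N = p$, there are distinct $x_1, x_2 \in \Zp$ with $\Vert T^{x_1} a - T^{x_2} a \Vert < 2\epsilon$. Thus $\Vert T^t a - a \Vert < 2\epsilon$, where $t := x_1 - x_2 \neq 0$. By \eqref{ha} and Lemma \ref{ivt}, there is an $x$ such that
\[ |\langle T^x a, w \rangle| \leq \epsilon. \]
By Lemma \ref{near}, applied to the peak $T^x a$, there is a $y$ such that
\[ |\langle T^x a - T^y v, w \rangle| \leq \epsilon. \]
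Together with \eqref{rep}, these two inequalities give $|f(y)| = |\langle T^y v, w \rangle| \leq 2\epsilon$.
\end{proof}

The remaining two deductions are essentially those of \cite[\S 4]{GK}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $|A| = \lfloor p/2 \rfloor$, so that $\alpha := |A|/p$ lies in $[1/3, 1/2]$. The function $f := (1_A - \alpha)/\Vert \widehat{1_A} \Vert_1$ satisfies the hypotheses of Theorem \ref{thm2}, and $|f(x)| \geq 1/(3 \Vert \widehat{1_A} \Vert_1)$ for every $x$. Hence $\Vert \widehat{1_A} \Vert_1 \gg (\log p/\log\log p)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put
\[ f(x) := p^{-1} |A \cap (B + x)| - \alpha\beta = \E_y 1_A(y) 1_B(y - x) - \alpha\beta. \]
Then $\E f = 0$, and $\widehat{f}(r) = \widehat{1_A}(r) \overline{\widehat{1_B}(r)}$ for $r \neq 0$. The Cauchy--Schwarz inequality and Parseval's identity give $\Vert \widehat{f} \Vert_1 \leq (\alpha\beta)^{1/2} \leq 1$, so Theorem \ref{thm2} applies to $f$ and yields the stated bound.
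\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} N. Cesa-Bianchi and G. Lugosi, \emph{Prediction, learning, and games}, Cambridge University Press, 2006.

\bibitem{CLS} E. Croot, I. {\L}aba and O. Sisask, \emph{Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. \textbf{22} (2013), 351--365.

\bibitem{Eym} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{GK} B. Green and S. Konyagin, \emph{On the Littlewood problem modulo a prime}, Canad. J. Math. \textbf{61} (2009), 141--164; arXiv:math/0601565.

\bibitem{Kon} S. V. Konyagin, \emph{On the Littlewood problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 243--265.

\bibitem{MPS} O. C. McGehee, L. Pigno and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. \textbf{113} (1981), 613--618.

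\bibitem{OSW} P. Ohrysko, T. Sanders and M. Wojciechowski, \emph{Wiener--Pitt sets for compact Boolean groups}, arXiv:2612.03824.

\bibitem{Ris} J. Rissanen, \emph{Universal coding, information, prediction, and estimation}, IEEE Trans. Inform. Theory \textbf{30} (1984), 629--636.

\bibitem{San1} T. Sanders, \emph{The Littlewood--Gowers problem}, J. Anal. Math. \textbf{101} (2007), 123--162; arXiv:math/0605522.

\bibitem{San2} T. Sanders, \emph{Bounds in Cohen's idempotent theorem}, J. Fourier Anal. Appl. \textbf{26} (2020); arXiv:1610.07092.

\bibitem{Wel} B. P. Welford, \emph{Note on a method for calculating corrected sums of squares and products}, Technometrics \textbf{4} (1962), 419--420.

\bibitem{ZY} G. Zickert and C. E. Yarman, \emph{Gaussian mixture model decomposition of multivariate signals}, arXiv:1909.00367.

\end{thebibliography}

\end{document}
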